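\documentclass[oneside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcolumntype{L}[1]{>{\raggedright\arraybackslash}m{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\dVol}{\mathrm{dVol}}
\newcommand{\HL}{\mathbf{M}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

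\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability of\\ isometric immersions of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpern, Kupferman and Maor proved that immersions $f_n:\M^d\to\N^{d+1}$ between compact Riemannian manifolds, whose $L^p$ stretching and bending energies tend to zero, subconverge in $W^{1,p}$, together with their normals, to a smooth isometric immersion with the prescribed shape operator.
We give a short proof of the full statement, for all $1\le p<\infty$ at once.
Both the strong convergence and the smoothness of the limit come from one integration by parts, a codimension-1 form of the Piola identity.
The proof uses no Young measures, no relaxation of the energy and no codimension-0 rigidity theorem.
\end{abstract}

{\bfseries Keywords}: Isometric immersions, Rigidity, Piola identity, Non-Euclidean elasticity

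{\footnotesize\tableofcontents}

\section{Introduction}

\paragraph{Background: rigidity and the Piola identity}
By a classical theorem of Liouville, a smooth map on a domain of $\R^d$ whose differential is everywhere a rotation is affine.
Three refinements of this fact are basic to nonlinear elasticity:
\begin{itemize}
\item \textbf{Regularity}: The map need only be Lipschitz \cite{Res67b}. Indeed, rotations equal their cofactors, so the Piola identity $\operatorname{div}\cof df=0$ becomes $\Delta f=0$.
\item \textbf{Asymptotic stability}: Differentials that approach $\SO(d)$ in $L^p$ subconverge to a constant rotation \cite{Res67a}.
\item \textbf{Quantitative stability}: The Friesecke--James--M\"uller (FJM) estimate \cite{FJM02} bounds the $L^p$-distance of $df$ from a suitable constant rotation by its $L^p$-distance from $\SO(d)$. It holds for $1<p<\infty$ and fails for $p=1$ \cite{CFM05}.
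\end{itemize}
For Riemannian manifolds of equal dimension, the first two were established by Kupferman, Maor and Shachar \cite{KMS19}.
The third was established for maps of a compact manifold to itself by Conti, Dolzmann and M\"uller \cite{CDM24}.
Both works use a Riemannian Piola identity.

\paragraph{Main result: a direct proof of asymptotic stability in codimension-1}
Throughout, $(\M,\g)$ is a compact oriented Riemannian manifold of dimension $d$, possibly with Lipschitz boundary, and $S$ is a smooth $(1,1)$ tensor field on $\M$.
The target $(\N,\h)$ is a compact oriented Riemannian manifold of dimension $d+1$ without boundary.
Where a map $f:\M\to\N$ has rank $d$, we let $\hn_f$ be the unit normal that completes the image of an oriented basis of $T\M$ to an oriented basis of $T\N$.
The \textbf{$p$-Sobolev immersions} are
\[
\Imm_p(\M;\N)=\{f\in W^{1,p}(\M;\N)~:~\rank df=d\text{ a.e.},\ \hn_f\in W^{1,p}(\M;T\N)\}.
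\]
For $p<\infty$, their energy is the sum of a \textbf{stretching} term and a \textbf{bending} term,
\[
\E_p(f)=\int_\M\dist^p(df,\Ort(\g,\h))\,\dVol_\g+\int_\M|\nabla\hn_f+df\circ S|^p\,\dVol_\g .
\]
Here $\Ort(\g,\h)$ is the set of linear isometries $T_q\M\to T_{f(q)}\N$, and $\nabla$ is the Levi-Civita derivative of $\N$ along $f$.

We give a new proof of the following theorem of Alpern, Kupferman and Maor \cite[Theorem~1.1]{AKM24}.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, and let $f_n\in\Imm_p(\M;\N)$ satisfy $\E_p(f_n)\to0$.
Then there is a smooth isometric immersion $f:(\M,\g)\to(\N,\h)$ with $\nabla\hn_f=-df\circ S$ such that, along a subsequence,
\[
f_n\to f\quad\text{in }W^{1,p}(\M;\N)
\qquad\text{and}\qquad
\hn_{f_n}\to\hn_f\quad\text{in }W^{1,p}(\M;T\N).
\]
\end{theorem}

The smoothness of the limit is a consequence of their regularity theorem \cite[Theorem~1.2]{AKM24}, which we also reprove.

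\begin{theorem}\label{thm:reg}
If $f\in\Imm_\infty(\M;\N)$ satisfies $df\in\Ort(\g,\h)$ and $\nabla\hn_f=-df\circ S$ almost everywhere, then $f$ is smooth up to the boundary.
\end{theorem}

For targets of constant curvature, Theorem~\ref{thm:main} was first proved in \cite{AKM22}, by thickening $\M$ and applying \cite{KMS19}.
The proof in \cite{AKM24} relaxes $\E_p$ to an energy of director fields.
It treats $p>d$ with Young measures and the weak continuity of minors, and reduces $p\le d$ to that case by truncating the fields and projecting them back to $T\N$.
Smoothness is obtained there from a compactness theorem for thin bodies \cite{KS14}, which rests on the FJM estimate.

A more elementary approach, for $1<p<\infty$, is due to Ba\c{s}tu\u{g} \cite{Bas26a}.
It embeds $\N$ in Euclidean space, projects the immersion on small cubes to an approximate tangent plane, and applies the FJM estimate to the projection.
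The resulting local rigidity estimate feeds a compactness argument.
The companion paper \cite{Bas26b} treats complete targets, leaving aside the smoothness of the limit.
Quantitative versions, which we do not pursue, are known for Euclidean \cite[Appendix~A]{AKM24} and spherical \cite{LN26} targets.

Our proof does not pass through codimension 0.
Like \cite{Bas26a}, we view $\N$ as a submanifold of $\R^D$.
The Laplacian of a smooth isometric immersion into $\R^D$ is its mean curvature vector, and so is bounded by the derivative of its oriented tangent plane $\omega_f$.
Proposition~\ref{prop:piola} is a version of this fact that tolerates errors.
If $Q_f$ is the isometry nearest to $df$, then for \emph{any} $\R^D$-valued Lipschitz map $u$ and any test function $\vp$,
\[
\Big|\int\ip{du,d\vp}\Big|\le C\int\big(|du-Q_f|\,|d\vp|+|d\omega_f|\,|\vp|\big),
\]
with $C$ depending on the Lipschitz constant of $u$.
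The map $u$ need not be an immersion, nor take values in $\N$, because $\omega_f$ is still computed from $f$.
We may therefore take for $u$ an ordinary Lipschitz truncation $u_n$ of $f_n$, and leave the normal untouched.
Testing with a cutoff of $u_n-u_m$ shows that the differentials form a Cauchy sequence.

The same inequality with $u=f$ shows that the limit has a bounded Laplacian, and Theorem~\ref{thm:reg} follows.
This answers a question raised in the introduction of \cite{AKM24}, namely whether a Piola identity and elliptic regularity suffice for that theorem.

\begin{figure}[t]
\centering\small
\begin{tabular}{|L{2cm}|L{2.4cm}|L{5cm}|L{3.6cm}|}
\hline
& Exponents & Source of strong convergence & Use of FJM estimate\\
\hline
\cite{AKM24} & $1\le p<\infty$, in two cases & Young measures and minors, for a relaxed energy & For smoothness, through \cite{KS14}\\
\hline
\cite{Bas26a} & $1<p<\infty$ & Rigidity estimate on small cubes & For convergence\\
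\hline
This paper & $1\le p<\infty$ & Integration by parts & None\\
\hline
\end{tabular}
\caption{Three approaches to Theorem~\ref{thm:main}.}
\label{fig:1}
\end{figure}

The ingredients have well-known antecedents.
Deducing harmonicity from the Piola identity goes back to Reshetnyak.
Truncating a map and then observing that it is almost harmonic is the opening step in the proof of the FJM estimate; see \cite[Section~4]{CDM24} for manifolds of equal dimension.
The truncation is that of Liu and Acerbi--Fusco \cite{Liu77,AF84}, in a form due to Zhang \cite{Zha92}.
Testing with a bounded difference of solutions is a standard device for equations with $L^1$-bounded data \cite{BM92}, and the final bootstrap is the classical one, used also in \cite{AKM24}.
The contribution of this paper is the inequality above, and the observation that it replaces the rest of the machinery.

\paragraph{Structure of the paper}
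Section~\ref{sec:sobolev} expresses the objects involved in terms of $\R^D$-valued maps.
Section~\ref{sec:main} proves the inequality and the convergence in Theorem~\ref{thm:main}, and Section~\ref{sec:reg} proves Theorem~\ref{thm:reg}.
Beyond Nash's embedding, which enters the definitions, and the basic calculus of Sobolev and Lipschitz functions, we quote Rellich's theorem, two standard maximal function inequalities, and interior $W^{2,2}$-regularity for linear elliptic equations.
Figure~\ref{fig:1} compares the approaches.

\paragraph{Notations}
Inner products and norms, including the Frobenius ones on linear maps, are written $\ip{\cdot,\cdot}$ and $|\cdot|$.
Functions on $\M$ are integrated against $\dVol_\g$.
Repeated upper and lower indices are summed; Latin indices run over $1,\dots,d$ and Greek indices over $1,\dots,D$.
A \textbf{coordinate ball} is an open set $U\subset\M$ that is compactly contained in a chart of the interior of $\M$ and is a Euclidean ball in that chart.
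Constants $C$ may change from line to line, and never depend on the indices of a sequence.

\section{Sobolev maps between manifolds}\label{sec:sobolev}

Fix an isometric embedding $\N\subset\R^D$.
Then $W^{1,p}(\M;\N)$ is the set of maps in $W^{1,p}(\M;\R^D)$ with values in $\N$, with the induced topology.

\paragraph{Sobolev vector fields}
Since $T\N\subset\R^D\times\R^D$, we may write $\hn_f=(f,\nu_f)$ with $\nu_f:\M\to\R^D$.
In \cite{AKM24}, the space $W^{1,p}(\M;T\N)$ is defined through another embedding of $T\N$, isometric for the Sasaki metric.
For unit vector fields the choice is immaterial.
The unit sphere bundle of $\N$ is compact, so each of its two embeddings is obtained from the other by composing with a smooth, compactly supported map between Euclidean spaces.
Such compositions preserve $W^{1,p}$ and, for $p<\infty$, strong convergence in it.
Thus membership and convergence of $\hn_f$ in $W^{1,p}(\M;T\N)$ mean membership and convergence of $f$ and $\nu_f$ in $W^{1,p}(\M;\R^D)$.

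For $y\in\N$, let $P(y)$ be the orthogonal projection of $\R^D$ onto $T_y\N$.
The covariant derivative is the tangential part of the ordinary one, $\nabla\hn_f=P(f)\,d\nu_f$.
(This agrees with the definition in \cite{AKM24} by the connector, which here is the map $(y,v,\dot y,\dot v)\mapsto(y,P(y)\dot v)$.)
Extend $P$ smoothly to $\R^D$ and set $B_y(v,w)=(dP_y(v))\,w$.
If $\xi$ is a bounded $W^{1,1}_{\rm loc}$ field tangent to $\N$ along $f$, then differentiating $\xi=P(f)\xi$ gives
\begin{equation}\label{eq:split}
d\xi=P(f)\,d\xi+B_f(df,\xi).
\end{equation}
In particular,
\begin{equation}\label{eq:dnu}
d\nu_f=\nabla\hn_f+B_f(df,\nu_f).
\end{equation}

\paragraph{Sobolev immersions}
For $f\in\Imm_p(\M;\N)$, let $Q_f=df\,(df^Tdf)^{-1/2}\in\Ort(\g,\h)$ be the polar factor of $df$.
If $\sigma_i$ are the singular values of $df$, then evaluating on singular vectors gives $|df-R|^2\ge\sum_i(\sigma_i-1)^2=|df-Q_f|^2$ for every $R\in\Ort(\g,\h)$.
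Hence
\begin{equation}\label{eq:polar}
|df-Q_f|=\dist(df,\Ort(\g,\h)),\qquad |Q_f|=\sqrt d .
\end{equation}
The maps $Q_f$ and $df$ have the same oriented image.
So for every oriented orthonormal basis $(e_1,\dots,e_d)$ of $T_q\M$,
\begin{equation}\label{eq:frame}
(Q_fe_1,\dots,Q_fe_d,\nu_f)\ \text{ is an oriented orthonormal basis of }T_{f(q)}\N .
\end{equation}

We record the oriented tangent plane as an alternating $d$-linear form on $\R^D$,
\[
\omega_f(v_1,\dots,v_d)=\dVol_\h\big(P(f)v_1,\dots,P(f)v_d,\nu_f\big).
\]
Its components $\omega_{\alpha_1\dots\alpha_d}$ in the standard basis of $\R^D$ are bounded by $1$, and are smooth functions of the point $(f,\nu_f)$ of the compact sphere bundle.
They therefore belong to $W^{1,p}(\M)$.
Writing $d\omega_f$ for the array of their differentials, we have
\begin{equation}\label{eq:domega}
|d\omega_f|\le C\,(|df|+|d\nu_f|).
\end{equation}
Finally, expanding $P(f)v$ in the basis \eqref{eq:frame}, we find that
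\begin{equation}\label{eq:cof}
\omega_f(Q_fe_1,\dots,Q_fe_{i-1},\,v,\,Q_fe_{i+1},\dots,Q_fe_d)=\ip{Q_fe_i,v}
\qquad\text{for all }v\in\R^D.
\end{equation}
This is the codimension-1 counterpart of the identity $\cof Q=Q$ for rotations.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{A Piola inequality}

\begin{proposition}\label{prop:piola}
Let $f\in\Imm_1(\M;\N)$, let $U$ be a coordinate ball, and let $u:U\to\R^D$ be Lipschitz with $|du|\le L$.
Then every Lipschitz map $\vp:U\to\R^D$ with compact support satisfies
\begin{equation}\label{eq:piola}
\Big|\int_U\ip{du,d\vp}\Big|\le C\int_U\big(|du-Q_f|\,|d\vp|+|d\omega_f|\,|\vp|\big),
\end{equation}
where $C$ depends only on $L$, $d$ and $D$.
\end{proposition}

\begin{proof}
Let $(e_i)$ be an oriented orthonormal frame on $U$.
For a linear map $A:T_q\M\to\R^D$, set
\[
J(A)=\sum_{i=1}^d\omega_f\big(Ae_1,\dots,Ae_{i-1},\,d\vp(e_i),\,Ae_{i+1},\dots,Ae_d\big).
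\]
By \eqref{eq:cof}, $J(Q_f)=\ip{Q_f,d\vp}$.
Thus $A\mapsto\ip{A,d\vp}-J(A)$ is a polynomial that vanishes at $Q_f$, and its coefficients are bounded by $C|d\vp|$.
Since $du$ and $Q_f$ are bounded,
\begin{equation}\label{eq:pointwise}
|\ip{du,d\vp}-J(du)|\le C\,|du-Q_f|\,|d\vp|\qquad\text{a.e.}
\end{equation}

It remains to integrate $J(du)$ by parts.
Evaluating both sides on $(e_1,\dots,e_d)$ shows that
\[
(d-1)!\;J(du)\,\dVol_\g=\omega_{\alpha_1\dots\alpha_d}\;d\vp^{\alpha_1}\wedge du^{\alpha_2}\wedge\dots\wedge du^{\alpha_d}.
\]
For every compactly supported $a\in W^{1,1}(U)$,
\[
\int_U da\wedge du^{\alpha_2}\wedge\dots\wedge du^{\alpha_d}=0 .
\]
Indeed, this is Stokes' theorem when $a$ and $u$ are smooth, and under mollification $da$ converges in $L^1$ while $du$ converges boundedly a.e.
Taking $a=\omega_{\alpha_1\dots\alpha_d}\vp^{\alpha_1}$ and summing over the remaining indices, we obtain
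\[
(d-1)!\,\Big|\int_U J(du)\Big|
=\Big|\int_U\vp^{\alpha_1}\,d\omega_{\alpha_1\dots\alpha_d}\wedge du^{\alpha_2}\wedge\dots\wedge du^{\alpha_d}\Big|
\le C\int_U|d\omega_f|\,|\vp| .
\]
Together with \eqref{eq:pointwise}, this proves \eqref{eq:piola}.
\end{proof}

\subsection{Basic bounds and truncation}

Let $f_n$ be as in Theorem~\ref{thm:main}, and abbreviate $Q_{f_n},\nu_{f_n},\omega_{f_n}$ to $Q_n,\nu_n,\omega_n$.
By \eqref{eq:polar}, the hypothesis $\E_p(f_n)\to0$ says that
\begin{equation}\label{eq:hyp}
df_n-Q_n\to0\qquad\text{and}\qquad\nabla\hn_{f_n}+df_n\circ S\to0\qquad\text{in }L^p(\M).
\end{equation}
Hence $df_n$ is bounded in $L^p$, and so are $d\nu_n$, by \eqref{eq:dnu}, and $d\omega_n$, by \eqref{eq:domega}.
By Rellich's theorem, after passing to a subsequence, there are maps $f:\M\to\N$ and $\nu:\M\to\R^D$ such that
\begin{equation}\label{eq:rellich}
f_n\to f\qquad\text{and}\qquad\nu_n\to\nu\qquad\text{in $L^p(\M)$ and a.e.}
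\end{equation}

The next lemma is the usual Lipschitz truncation.
We derive it from two standard properties of the Hardy--Littlewood maximal operator $\HL$ on $\R^d$.
First, the set $\{\HL w>1\}$ has measure at most $C\|w\|_{L^1}$ \cite[Chapter~I]{Ste70}.
Second, if $v\in W^{1,1}(\R^d)$, then
\begin{equation}\label{eq:maximal}
|v(x)-v(y)|\le C\,|x-y|\,\big(\HL|dv|(x)+\HL|dv|(y)\big)
\end{equation}
for all $x,y$ outside a null set (see \cite{BH93,Haj03}).
Both constants depend only on $d$.

\begin{lemma}\label{lem:trunc}
On every coordinate ball $U$ there are uniformly Lipschitz maps $u_n:U\to\R^D$ such that $u_n$ converges uniformly and $du_n-Q_n\to0$ in $L^1(U)$.
\end{lemma}

\begin{proof}
We work in the chart.
Let $v_n\in W^{1,1}(\R^d;\R^D)$ be the product of $f_n$ with a fixed cutoff function that is compactly supported in the chart and equals $1$ on $U$.
Since $f_n$ and $Q_n$ are uniformly bounded, \eqref{eq:hyp} gives $|dv_n|\le K+w_n$, with $K$ constant and $0\le w_n\to0$ in $L^1(\R^d)$.
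The complement of $G_n=\{\HL w_n\le1\}$ has measure tending to zero, and $\HL|dv_n|\le K+1$ on $G_n$.
By \eqref{eq:maximal}, after removing a null set from $G_n$, the maps $v_n|_{G_n}$ are uniformly Lipschitz.
Extend them componentwise to uniformly Lipschitz maps $u_n$.

On $U\cap G_n$ we have $u_n=f_n$, and hence $du_n=df_n$ a.e.
Therefore
\[
\int_U|du_n-Q_n|\le\int_U|df_n-Q_n|+C\Vol_\g(U\setminus G_n)\to0 .
\]
Moreover, $u_n\to f$ in measure on $U$, by \eqref{eq:rellich}.
A uniformly Lipschitz sequence on a ball that converges in measure converges uniformly.
\end{proof}

\subsection{Strong convergence}

\paragraph{The immersions}
Let $U$ and $u_n$ be as in Lemma~\ref{lem:trunc}, let $0\le\chi\in C_c^\infty(U)$, and set
\[
\vp=\chi\,(u_n-u_m).
\]
Then $d\vp$ is bounded uniformly in $n$ and $m$, and
\[
\int_U\chi\,|du_n-du_m|^2=\int_U\ip{du_n,d\vp}-\int_U\ip{du_m,d\vp}-\int_U\ip{du_n-du_m,\,d\chi\otimes(u_n-u_m)}.
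\]
Apply Proposition~\ref{prop:piola} to $(f_n,u_n)$ in the first term and to $(f_m,u_m)$ in the second.
Since $d\omega_n$ is bounded in $L^1$, we obtain
\[
\int_U\chi\,|du_n-du_m|^2\le C\Big(\|du_n-Q_n\|_{L^1(U)}+\|du_m-Q_m\|_{L^1(U)}+\|u_n-u_m\|_{L^\infty(U)}\Big).
\]
The right-hand side tends to zero as $n,m\to\infty$.

Thus $du_n$, and with it $Q_n$, is Cauchy in $L^1$ on compact subsets of $U$.
As $U$ is arbitrary, $Q_n$ is Cauchy in $L^1$ on every compact subset of the interior of $\M$.
Being uniformly bounded, it is Cauchy in $L^p(\M)$, and by \eqref{eq:hyp} so is $df_n$.
Consequently,
\[
f_n\to f\qquad\text{in }W^{1,p}(\M;\N),
\]
and along a further subsequence $Q_n\to df$ a.e.
Passing to the pointwise limit in \eqref{eq:frame}, we see that $(df(e_1),\dots,df(e_d),\nu)$ is a.e.\ an oriented orthonormal basis of $T_f\N$.
That is, $df\in\Ort(\g,\h)$ and $\nu=\nu_f$ a.e.

\paragraph{The normals and the shape operator}
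By \eqref{eq:dnu},
\[
d\nu_n=(\nabla\hn_{f_n}+df_n\circ S)-df_n\circ S+B_{f_n}(df_n,\nu_n).
\]
The first term tends to zero in $L^p$ by \eqref{eq:hyp}.
The other two are linear in $df_n$, which converges in $L^p$, and their coefficients converge boundedly a.e.\ by \eqref{eq:rellich}.
Hence
\[
d\nu_n\to-df\circ S+B_f(df,\nu_f)\qquad\text{in }L^p(\M).
\]
It follows that $\nu_n\to\nu_f$ in $W^{1,p}(\M;\R^D)$, so $\hn_{f_n}\to\hn_f$ in $W^{1,p}(\M;T\N)$, and that
\begin{equation}\label{eq:weingarten}
d\nu_f=-df\circ S+B_f(df,\nu_f).
\end{equation}
The right-hand side is bounded, so $f\in\Imm_\infty(\M;\N)$.
Comparing \eqref{eq:weingarten} with \eqref{eq:dnu} gives $\nabla\hn_f=-df\circ S$.
By Theorem~\ref{thm:reg}, proved next, $f$ is smooth. \qed

\section{Proof of Theorem~\ref{thm:reg}}\label{sec:reg}

Since $df\in\Ort(\g,\h)$, we have $Q_f=df$.
Also, $d\omega_f$ is bounded, by \eqref{eq:domega}.
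On a coordinate ball $U$, Proposition~\ref{prop:piola} with $u=f$ therefore gives
\[
\Big|\int_U\ip{df,d\vp}\Big|\le C\,\|\vp\|_{L^1(U)}\qquad\text{for all }\vp\in C_c^\infty(U;\R^D).
\]
In other words, $\Delta_\g f\in L^\infty(U;\R^D)$.
A $W^{1,2}$ weak solution of a linear, uniformly elliptic equation with smooth coefficients and right-hand side in $L^2$ belongs to $W^{2,2}_{\rm loc}$ \cite[Section~6.3.1, Theorem~1]{Eva10}.
Applying this to each component, we get $f\in W^{2,2}_{\rm loc}$ in the interior of $\M$.

This is enough regularity to derive the Gauss formula in the usual way.
In coordinates, $\partial_jf$ and $\nu_f$ lie in $W^{1,2}_{\rm loc}\cap L^\infty$, so the product rule applies to the identities $\ip{\partial_jf,\partial_kf}=\g_{jk}$ and $\ip{\partial_jf,\nu_f}=0$.
Using the symmetry of weak second derivatives and $P(f)\,d\nu_f=-df\circ S$, we find
\begin{align*}
\ip{\partial_i\partial_jf,\partial_kf}&=\tfrac12(\partial_i\g_{jk}+\partial_j\g_{ik}-\partial_k\g_{ij})=\Gamma_{ij}^l\,\g_{lk},\\
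\ip{\partial_i\partial_jf,\nu_f}&=-\ip{\partial_jf,\partial_i\nu_f}=\g_{jk}S_i^k,
\end{align*}
where $\Gamma_{ij}^l$ are the Christoffel symbols of $\g$.
These relations determine $P(f)\,\partial_i\partial_jf$.
By \eqref{eq:split}, applied to $\xi=\partial_jf$ and to $\xi=\nu_f$,
\begin{align*}
\partial_i\partial_jf&=\Gamma_{ij}^k\,\partial_kf+\g_{jk}S_i^k\,\nu_f+B_f(\partial_if,\partial_jf),\\
\partial_i\nu_f&=-S_i^k\,\partial_kf+B_f(\partial_if,\nu_f).
\end{align*}

Thus, in the interior part of any chart, the bounded map $Y=(f,\partial_1f,\dots,\partial_df,\nu_f)$ is a weak solution of a system
\[
\partial_iY=F_i(x,Y),\qquad i=1,\dots,d,
\]
with $F_i$ smooth up to $\partial\M$.
The right-hand side is bounded, so $Y$ is continuous.
If $Y$ is $C^k$, then so is the right-hand side, and $Y$ is $C^{k+1}$.
Hence $Y$ is smooth in the interior.
By the system, every derivative of $Y$ is a smooth function of $(x,Y)$, and so stays bounded near $\partial\M$.
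Since the boundary is Lipschitz, $Y$ and all its derivatives extend continuously to it. \qed

\end{document}
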